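\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=1.8em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short construction of axi-symmetric solutions\\ for active vector models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the active vector system
\[
\rd_tB+V\cdot\nb B=B\cdot\nb V,\qquad V=\nb\times(-\Delta)^{-a}B,\qquad \nb\cdot B=0
\]
in $\R^3$. For $1/2<a<1$, Chae, Choi and Jeong proved that it has compactly supported Lipschitz traveling waves, and that it is locally well-posed for Lipschitz axi-symmetric data without swirl. We give short proofs of both theorems. The waves come from an explicit iteration, the Cauchy--Schwarz and Hardy--Littlewood--Sobolev inequalities, and the Arzel\`a--Ascoli theorem. No maximizer, rearrangement or Lagrange multiplier is needed. The same argument gives smooth waves for every $0<a<1$.
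\end{abstract}

\section{Introduction}

\subsection{Active vector system}

This note concerns the system
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
&\rd_tB+V\cdot\nb B=B\cdot\nb V,\\
&V=\nb\times(-\Delta)^{-a}B,\\
&\nb\cdot B=0
\end{aligned}
\right.
\end{equation}
for a vector field $B(t,\cdot)$ on $\R^3$. Its first line can also be written $\rd_tB=\nb\times(V\times B)$. The case $a=1$ is the vorticity form of the Euler equations. The case $a=0$ is the electron--MHD system, up to the sign convention explained in Remark \ref{rem:sign}. Chae and Jeong \cite{CJ} introduced the family and solved it locally in Sobolev spaces for $\frac12\le a\le1$. Its axi-symmetric solutions were then studied by Chae, Choi and Jeong \cite{CCJ}, whose two theorems we reprove. Except in Remark \ref{rem:smooth}, we assume $\frac12<a<1$.

\subsection{Axi-symmetric systems}

Let $(r,\theta,z)$ be cylindrical coordinates and put $x^\perp=e_z\times x=re_\theta$. An axi-symmetric field $B$ without swirl has the form
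\[
B=b^\theta(r,z)e_\theta=\xi(r,z)\,x^\perp ,
\]
where $\xi=b^\theta/r$ is the \emph{relative vorticity}. Such a field is divergence free. Any axi-symmetric field $V$ satisfies $x^\perp\cdot\nb V=e_z\times V=V\cdot\nb x^\perp$, and therefore
\begin{equation}\label{eq:reduce}
\rd_tB+V\cdot\nb B-B\cdot\nb V=(\rd_t\xi+V\cdot\nb\xi)\,x^\perp .
\end{equation}
In this class, \eqref{eq:sys} thus reduces to
\begin{equation}\label{eq:xi}
\rd_t\xi+V\cdot\nb\xi=0,\qquad V=\nb\times(-\Delta)^{-a}(\xi x^\perp).
\end{equation}
In terms of $b^\theta$, this reads $\rd_tb^\theta+(v^r\rd_r+v^z\rd_z)b^\theta=r^{-1}v^rb^\theta$.

\subsection{Main results}

Let $X^1$ be the space of bounded, integrable, Lipschitz fields on $\R^3$, with norm $\nrm B_{L^1}+\nrm B_{L^\infty}+\nrm{\nb B}_{L^\infty}$. The following are Theorems 1.1 and 1.2 of \cite{CCJ}.

\begin{theorem}[Lipschitz well-posedness]\label{thm:lwp}
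Let $\frac12<a<1$ and let $B_0\in X^1$ be divergence free. For every $T>0$, the class $L^\infty([0,T];X^1)$ contains at most one solution of \eqref{eq:sys} with initial value $B_0$. If $B_0=b_0^\theta(r,z)e_\theta$, then for some $T=T(\nrm{B_0}_{X^1})>0$ it contains a solution of the form $B=b^\theta(t,r,z)e_\theta$, and $\xi=b^\theta/r$ solves \eqref{eq:xi}.
\end{theorem}

\begin{theorem}[Lipschitz traveling waves]\label{thm:tw}
Let $\frac12<a<1$. There are $W>0$ and an axi-symmetric function $\bar\xi\not\equiv0$ on $\R^3$, which is non-negative, bounded, Lipschitz continuous and compactly supported, such that $\bar\xi(x-Wte_z)$ solves \eqref{eq:xi}.
\end{theorem}

Theorem \ref{thm:tw} takes up most of \cite{CCJ}, and its proof is where the main simplification lies.

\begin{remark}[Sign convention]\label{rem:sign}
In \cite{CCJ} the system is displayed with $V=-\nb\times(-\Delta)^{-a}B$. The waves, however, are constructed there with the velocity \eqref{eq:V} below, which has the plus sign, and the assertion $W>0$ refers to that velocity. We use the plus sign throughout. The map $B\mapsto-B$ exchanges the two systems, so Theorem \ref{thm:lwp} holds for both. With the minus sign, the profile of Theorem \ref{thm:tw} gives the waves $\bar\xi(x+Wte_z)$ and $-\bar\xi(x-Wte_z)$. The direction of a non-negative wave is dictated by the convention, as the computation of $\int v^z\xi$ in the proof of \cite[Proposition 3.1]{CCJ} shows.
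\end{remark}

\subsection{Discussion}

We compare the arguments with earlier ones and indicate where the ideas come from.

\begin{enumerate}
\item \textit{Variational constructions}. For the Euler equations, the classical existence theories are those of Fraenkel--Berger \cite{FB} and Friedman--Turkington \cite{FT}; see \cite{RS} for a recent account and for smooth rings near Hill's vortex. Traveling waves for SQG and its generalizations are constructed in \cite{GS,CQZZ}.

The only proof of Theorem \ref{thm:tw} known to us is that of \cite{CCJ}, which follows \cite{FT} and maximizes a penalized energy under constraints on mass and impulse. It uses bounds on the half-plane Green's function, Steiner symmetrization, tail estimates for the energy adapted from \cite{Choi}, and a relaxation of the impulse constraint. It then derives the Euler--Lagrange equation and determines the signs of two multipliers. None of these steps appears below. On the other hand, we do not claim that our waves maximize the energy at fixed impulse, a property which matters for stability but is not part of Theorem \ref{thm:tw}.

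\item \textit{Iteration schemes}. We solve $\xi=f(\lambda\psi-1-r^2)$, where $\psi$ is the stream function of $\xi$, by iteration, choosing $\lambda$ at each step to normalize the energy. The quantity that increases along the iteration is a functional of the type used in \cite{FB}. Normalized iterations of this kind are not new. Related schemes were used to compute steady vortices in \cite{BFG,ET}. The closest to ours is the ``improvement operator'' of Herrmann \cite{H} and Herrmann--Matthies \cite{HM} for one-dimensional convolution equations, and \eqref{eq:mono} is a variant of their monotonicity inequality. In \cite{HM}, existence is proved through strong compactness of maximizing sequences in a cone of even unimodal functions.

Here the iteration itself proves existence, because of the threshold $1+r^2$. Its term $r^2$ confines the iterates to a cylinder and makes the speed positive. Its constant term keeps a suitably translated limit from vanishing. Any non-zero local limit is a wave, so loss of mass at infinity does not have to be excluded. Recovering a non-zero limit by translations is a standard device; see \cite{Lions}.

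\item \textit{Well-posedness}. The existence proof in \cite{CCJ} relies on the Sobolev theory of \cite{CJ} and on a continuation criterion. We replace both by Tonelli's time-delay approximation, which requires only the flow of a Lipschitz field. The uniqueness proof is the $L^2$ argument of \cite{CCJ} in condensed form.
\end{enumerate}

\subsection{Relation between $V$ and $B$}

Write $V=\nb\times\Phi$, where $\Phi=(-\Delta)^{-a}B=k*B$ and $k(x)=c_a|x|^{2a-3}$ with $c_a>0$. For $0<s<3$ and $\rho>0$, splitting the integral at $|x-y|=\rho$ gives
\begin{equation}\label{eq:split}
\int_{\R^3}\frac{|B(y)|}{|x-y|^{3-s}}\ud y\le\frac{4\pi}{s}\,\rho^s\sup_{|y-x|\le\rho}|B(y)|+\rho^{s-3}\nrm B_{L^1}.
\end{equation}
This controls $\Phi$ when $s=2a$, and $\nb\Phi$ when $s=2a-1$.

\begin{lemma}\label{lem:pot}
Let $B,B_j\in L^1\cap L^\infty$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
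\item We have $\Phi\in C^1$ and $\nrm\Phi_{W^{1,\infty}}\le C\nrm B_{L^1\cap L^\infty}$. If $B\in X^1$, then $\nrm V_{W^{1,\infty}}\le C\nrm B_{X^1}$.
\item If $B_j\to B$ locally uniformly and $\sup_j\nrm{B_j}_{L^1}<\infty$, then $k*B_j\to\Phi$ in $C^1_{\rm loc}$.
\item If $B$ tends to zero at infinity, so does $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a>\frac12$, a smooth cutoff gives $k=k_1+k_2$, where $k_1\in W^{1,1}$ and $k_2$ is bounded together with all its derivatives. This proves (i); for the last bound, use $\nb^2\Phi=\nb k_1*\nb B+\nb^2k_2*B$. For (ii), apply \eqref{eq:split} to $B_j-B$, and let first $j\to\infty$ and then $\rho\to\infty$. For (iii), apply it to $B$, and let first $|x|\to\infty$ and then $\rho\to\infty$.
\end{proof}

\subsection*{Organization of the paper}
Theorem \ref{thm:lwp} is proved in \S\ref{sec:lwp} and Theorem \ref{thm:tw} in \S\ref{sec:tw}. The two sections are independent.

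\section{Local well-posedness}\label{sec:lwp}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
For $B=\xi x^\perp$ with $\xi$ axi-symmetric, $|\nb B|$ is comparable to $|\xi|+r|\nb\xi|$ off the axis. Hence $\nrm B_{X^1}$ is comparable to
\[
N(\xi)=\nrm{r\xi}_{L^1}+\nrm{r\xi}_{L^\infty}+\nrm\xi_{L^\infty}+\nrm{r\nb\xi}_{L^\infty}.
\]
By Lemma \ref{lem:pot}(i), the supremum and the Lipschitz constant of the velocity $V[B]$ are at most $C_1N(\xi)$.

\medskip\noindent\textbf{1. Transport estimate}. Let $V(t,x)$ be continuous, axi-symmetric, divergence free, bounded by $L$, and $L$-Lipschitz in $x$. Its flow $X_t$ preserves volume, commutes with rotations about the axis, and maps the axis onto itself. Both $X_t$ and $X_t^{-1}$ are $e^{Lt}$-Lipschitz. Since $r$ is the distance to the axis, $r\circ X_t\le e^{Lt}r$. Therefore $\xi(t)=\xi_0\circ X_t^{-1}$ satisfies
\begin{equation}\label{eq:N}
N(\xi(t))\le e^{2Lt}N(\xi_0).
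\end{equation}
Moreover, $B=\xi x^\perp$ satisfies $|\rd_tB|\le LN(\xi)$ and, by \eqref{eq:reduce}, $\rd_tB=\nb\times(V\times B)$.

\medskip\noindent\textbf{2. Existence}. We may assume $B_0\not\equiv0$. Put $\xi_0=b_0^\theta/r$, and choose $C$ so that $N_0:=C\nrm{B_0}_{X^1}\ge N(\xi_0)$. Let $L=2C_1N_0$ and $T=(\log2)/(2L)$. Given $\eps>0$, set $\xi^\eps=\xi_0$ for $t\le0$, and for $0<t\le T$ let $\xi^\eps$ be transported by the delayed velocity
\[
V^\eps(t)=V[B^\eps(t-\eps)],\qquad B^\eps=\xi^\eps x^\perp .
\]
This defines $\xi^\eps$ successively on $[0,\eps]$, $[\eps,2\eps]$, and so on. By induction, $V^\eps$ satisfies the hypotheses of Step 1, and \eqref{eq:N} gives $N(\xi^\eps(t))\le2N_0$ for $t\le T$.

The fields $B^\eps$ are thus bounded in $L^\infty_tX^1$ and uniformly Lipschitz in $(t,x)$. Along a sequence $\eps\to0$, both $B^\eps(t)$ and $B^\eps(t-\eps)$ converge locally uniformly to a field $B=b^\theta e_\theta\in L^\infty([0,T];X^1)$ with $B(0)=B_0$. By Lemma \ref{lem:pot}(ii), $V^\eps\to V[B]$ pointwise and boundedly. Passing to the limit in $\rd_tB^\eps=\nb\times(V^\eps\times B^\eps)$ gives \eqref{eq:sys}, and then \eqref{eq:xi} follows from \eqref{eq:reduce}.

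\medskip\noindent\textbf{3. Uniqueness}. Let $B_1,B_2\in L^\infty([0,T];X^1)$ be solutions with the same data, not necessarily axi-symmetric. Put $D=\nb\times(-\Delta)^{-1}(B_1-B_2)$. As $B_i\in L^{6/5}\cap L^2$, we have $D\in H^1$, and
\[
\nb\cdot D=0,\qquad\nb\times D=B_1-B_2,\qquad(-\Delta)^{1-a}D=V_1-V_2 .
\]
Furthermore, $\rd_tD$ is the Leray projection of $V_1\times B_1-V_2\times B_2\in L^\infty_tL^2$. Hence
\[
\frac12\frac{\mathrm d}{\mathrm dt}\nrm D_{L^2}^2=\int V_1\cdot\big((\nb\times D)\times D\big)+\int B_2\cdot\big(D\times(-\Delta)^{1-a}D\big)=:I+II .
\]
Since $(\nb\times D)\times D=D\cdot\nb D-\frac12\nb|D|^2$, integration by parts gives $I=-\int(D\cdot\nb V_1)\cdot D$.

For $II$, note that $K(h)=\min\{|h|,1\}|h|^{2a-5}$ is integrable, because $\frac12<a<1$. As $D\in H^1$, the integral in $(-\Delta)^{1-a}D=c\int(D-D(\cdot+h))|h|^{2a-5}\ud h$ therefore converges absolutely in $L^2$. Inserting it and symmetrizing in $x$ and $y$, we get
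\[
II=-\frac c2\iint\frac{(B_2(x)-B_2(y))\cdot(D(x)\times D(y))}{|x-y|^{5-2a}}\ud x\ud y .
\]
By Young's inequality, $|II|\le C\nrm{B_2}_{X^1}\nrm K_{L^1}\nrm D_{L^2}^2$. So $\frac{\mathrm d}{\mathrm dt}\nrm D_{L^2}^2\le C(\nrm{B_1}_{X^1}+\nrm{B_2}_{X^1})\nrm D_{L^2}^2$, and Gronwall's inequality gives $D=0$.
\end{proof}

\section{Existence of traveling waves}\label{sec:tw}

All scalar functions of $x$ in this section are axi-symmetric, and integrals are over $\R^3$. We write
\[
w=1+r^2 .
\]

\subsection{Stream function and energy}

For $B=\xi x^\perp\in L^1\cap L^\infty$, the field $\Phi=k*B$ is axi-symmetric. It is also parallel to $e_\theta$: the third component of $B$ vanishes and the first is odd in $x_2$, so $\Phi_1=\Phi_3=0$ on $\{x_2=0\}$. Hence the \emph{stream function} $\psi=\G[\xi]:=x^\perp\cdot\Phi$ determines the velocity by
\begin{equation}\label{eq:V}
V=\frac1r\big(-\rd_z\psi\,e_r+\rd_r\psi\,e_z\big).
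\end{equation}
For bounded, compactly supported $\xi$ and $\eta$, Plancherel's theorem shows that
\[
\langle\xi,\eta\rangle_E:=\int\eta\,\G[\xi]=\int(-\Delta)^{-a/2}(\xi x^\perp)\cdot(-\Delta)^{-a/2}(\eta x^\perp)
\]
is an inner product. The \emph{energy} of $\xi$ is $\nrm\xi_E^2=\langle\xi,\xi\rangle_E$.

\subsection{Iteration scheme and key proposition}

Fix a non-decreasing, $1$-Lipschitz function $f:\R\to[0,1]$ which is positive exactly on $(0,\infty)$. For Theorem \ref{thm:tw}, one may take $f(s)=\min\{s_+,1\}$.

\begin{proposition}\label{prop:key}
There are $\lambda>0$ and a compactly supported Lipschitz function $\xi\not\equiv0$ such that
\[
\xi=f(\Psi),\qquad\Psi=\lambda\G[\xi]-w .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:tw}]
Put $\bar\xi=\xi$ and $W=2/\lambda$. By Lemma \ref{lem:pot}(i), $\Psi\in C^1$. By \eqref{eq:V},
\[
V-We_z=\frac1{\lambda r}\big(-\rd_z\Psi\,e_r+\rd_r\Psi\,e_z\big),
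\]
so the derivative of $\Psi$ in the direction $V-We_z$ vanishes. Since $f$ is Lipschitz, the same is true of $\bar\xi=f(\Psi)$. Thus $(V-We_z)\cdot\nb\bar\xi=0$ almost everywhere, which is \eqref{eq:xi} for $\bar\xi(x-Wte_z)$.
\end{proof}

To construct $\xi$, let $\mathcal A$ be the set of continuous, compactly supported functions $\xi\not\equiv0$ with $0\le\xi\le1$. Starting from any $\xi_0\in\mathcal A$, we iterate
\begin{equation}\label{eq:iter}
\lambda_n=\frac\kappa{\nrm{\xi_n}_E},\qquad\Psi_n=\lambda_n\G[\xi_n]-w,\qquad\xi_{n+1}=f(\Psi_n).
\end{equation}
Since $\int\xi_0\G[\xi_0]>0$, we can fix the constant $\kappa>0$ so large that $\Psi_0$ is positive somewhere.

\subsection{Elementary estimates}

We need three observations. First, $|\G[\xi]|\le r|\Phi|\le w|\Phi|$. So, by Lemma \ref{lem:pot}(iii), for every $\lambda>0$,
\begin{equation}\label{eq:bdd}
\{\lambda\G[\xi]>w\}\ \text{ is bounded whenever $\xi x^\perp\in L^1\cap L^\infty$ tends to zero at infinity.}
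\end{equation}

Second, the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} states that $\int B\cdot(k*B)\le C\nrm B_{L^p}^2$ for $p=6/(3+2a)$. As $1<p<2$, we have $(r\xi)^p\le w\xi$ for $\xi\in\mathcal A$. Hence
\begin{equation}\label{eq:hls}
\nrm\xi_E\le C\Big(\int w\xi\Big)^{1/p},\qquad\xi\in\mathcal A .
\end{equation}

Third, the primitive $F(s)=\int_0^sf$ satisfies
\begin{equation}\label{eq:F}
F(s)\le sf(s),\qquad F(t)-F(s)\ge f(s)(t-s)+\tfrac12\big(f(t)-f(s)\big)^2 .
\end{equation}
The first inequality holds because $f$ is non-decreasing. The second holds because $0\le f'\le1$, which gives $\int_s^t(f-f(s))\ge\int_s^t(f-f(s))f'$ for either order of $s$ and $t$.

\begin{lemma}\label{lem:iter}
The scheme \eqref{eq:iter} defines a sequence in $\mathcal A$. The numbers $\lambda_n$ and $m_n:=\int w\xi_n$ are bounded, and $\nrm{\xi_{n+1}-\xi_n}_{L^2}\to0$.
\end{lemma}

\begin{proof}
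Put $J_n=\int F(\Psi_n)$. If $\xi_n\in\mathcal A$, then $\{\Psi_n>0\}$ is bounded by \eqref{eq:bdd}. So $J_n$ is finite, and $\xi_{n+1}\in\mathcal A$ provided $J_n>0$. By the choice of $\kappa$, we have $J_0>0$.

Suppose that $\xi_{n-1},\xi_n\in\mathcal A$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\int\xi_n\Psi_{n-1}=\kappa\frac{\langle\xi_{n-1},\xi_n\rangle_E}{\nrm{\xi_{n-1}}_E}-m_n\le\kappa\nrm{\xi_n}_E-m_n=\int\xi_n\Psi_n .
\end{equation}
Integrating the second inequality in \eqref{eq:F} with $s=\Psi_{n-1}$ and $t=\Psi_n$, we obtain
\begin{equation}\label{eq:mono}
J_n-J_{n-1}\ge\int\xi_n(\Psi_n-\Psi_{n-1})+\frac12\nrm{\xi_{n+1}-\xi_n}_{L^2}^2\ge\frac12\nrm{\xi_{n+1}-\xi_n}_{L^2}^2 .
\end{equation}
By induction, $J_n\ge J_0>0$ and $\xi_n\in\mathcal A$ for all $n$.

Now the first inequality in \eqref{eq:F}, together with \eqref{eq:cs} and \eqref{eq:hls}, gives
\[
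0<J_0\le J_{n-1}\le\int\xi_n\Psi_{n-1}\le\kappa\nrm{\xi_n}_E-m_n\le C\kappa\,m_n^{1/p}-m_n .
\]
Since $p>1$, this bounds $m_n$, and then $J_n$. It also shows that $\nrm{\xi_n}_E\ge J_0/\kappa$, which bounds $\lambda_n$. Finally, summing \eqref{eq:mono} gives $\sum_n\nrm{\xi_{n+1}-\xi_n}_{L^2}^2<\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

\begin{proof}
Put $B_n=\xi_nx^\perp$. Then $|B_n|\le r$, and $\nrm{B_n}_{L^1}\le m_n$ is bounded. All constants below are independent of $n$.

\medskip\noindent\textbf{1. Uniform bounds}. By \eqref{eq:split} and Lemma \ref{lem:iter}, for every $\rho>0$,
\[
\lambda_n|\G[\xi_n]|\le Cr\big(\rho^{2a}(r+\rho)+\rho^{2a-3}\big).
\]
Choosing $\rho$ with $C\rho^{2a}=\frac12$, we get $\Psi_n\le C'r-\frac12r^2$. Hence there is $R$ such that $\Psi_n\le0$ and $\xi_n=0$ on $\{r\ge R\}$ for all $n$. In particular, $B_n$ is bounded in $L^1\cap L^\infty$. By Lemma \ref{lem:pot}(i), the functions $\Psi_n$ are uniformly Lipschitz on $\{r\le R\}$. So the functions $\xi_{n+1}=f(\Psi_n)$ are uniformly Lipschitz on $\R^3$.

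\medskip\noindent\textbf{2. A non-zero limit}. Since $\xi_{n+1}\not\equiv0$, there is a point $x_n$ with $\Psi_n(x_n)>0$, and it lies in $\{r<R\}$. The relations \eqref{eq:iter} are invariant under translations in $z$. For each $n$ separately, translate $\xi_n$, $\Psi_n$ and $\xi_{n+1}$ together so that $x_n$ lies in the plane $z=0$, and keep the same notation.

By the Arzel\`a--Ascoli theorem, along a subsequence,
\[
x_n\to x_*,\qquad\lambda_n\to\lambda\ge0,\qquad\xi_n\to\xi\ \text{ and }\ \xi_{n+1}\to\xi\ \text{ locally uniformly}.
\]
The last two limits agree because $\nrm{\xi_{n+1}-\xi_n}_{L^2}\to0$. The limit $\xi$ is Lipschitz and vanishes for $r\ge R$, and $\xi x^\perp\in L^1$ by Fatou's lemma. By Lemma \ref{lem:pot}(ii), $\Psi_n\to\Psi:=\lambda\G[\xi]-w$ locally uniformly. Therefore $\xi=f(\Psi)$ and $\Psi(x_*)\ge0$. The latter says that
\[
\lambda\G[\xi](x_*)\ge w(x_*)\ge1,
\]
which forces $\lambda>0$ and $\xi\not\equiv0$.

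\medskip\noindent\textbf{3. Compact support}. The field $\xi x^\perp$ is uniformly continuous and integrable, so it tends to zero at infinity. By \eqref{eq:bdd}, the set $\{\xi>0\}=\{\Psi>0\}$ is bounded.
\end{proof}

\begin{remark}[Smooth waves for $0<a<1$]\label{rem:smooth}
Lipschitz regularity of traveling waves for $a\le\frac12$ is raised as a question in \cite[Remark 3.2]{CCJ}. The construction above covers this range as well.

Indeed, the proof of Proposition \ref{prop:key} used $a>\frac12$ only through the bound on $\nb\Phi$. For $0<a\le\frac12$, the kernel $k_1$ in the proof of Lemma \ref{lem:pot} satisfies $\nrm{k_1(\cdot+h)-k_1}_{L^1}\le C|h|^a$, so that $\nrm\Phi_{C^a}\le C\nrm B_{L^1\cap L^\infty}$. With this bound, the same proof gives a compactly supported solution $\xi\not\equiv0$ of $\xi=f(\lambda\G[\xi]-w)$ in the H\"older class $C^a$.

We then apply the usual bootstrap. The operator $(-\Delta)^{-a}$ maps compactly supported $C^s$ functions into $C^{s+2a}_{\rm loc}$ whenever $s>0$ and neither $s$ nor $s+2a$ is an integer (\cite[Proposition 2.8]{Sil}, applied to derivatives if $s>1$). After finitely many steps, $\Phi\in C^1$. Then $\xi$ is Lipschitz, and Theorem \ref{thm:tw} follows as before. If $f$ is smooth, for instance $f(s)=e^{-1/s}$ for $s>0$, the bootstrap continues indefinitely. Thus, for every $0<a<1$, equation \eqref{eq:xi} has a non-trivial traveling wave with $W>0$ and $0\le\bar\xi\in C_c^\infty(\R^3)$.
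\end{remark}

\end{document}
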